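\documentclass[10pt, twoside]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\QP}{\mathbb{Q}_{p}}
\newcommand{\QPB}{\overline{\mathbb{Q}}_{p}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Vst}{\mathrm{V}^{*}_{\mathrm{st}}}
\newcommand{\mfl}{\mathfrak{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

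\begin{document}

\title[Reduction modulo $p$ in weights $(0,1,\dots,1,2)$]{Reduction modulo $p$ of semi-stable representations with Hodge--Tate weights $(0,1,\dots,1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and let $n\geq2$. We give a closed formula for the semi-simplified mod $p$ reduction of every $n$-dimensional semi-stable representation of $G_{\QP}$ with Hodge--Tate weights $(0,1,\dots,1,2)$, in terms of two polynomials attached to its filtered $(\phi,N)$-module. For $n=3$ and $p>3$ the formula contains Park's criterion for the reduction to be absolutely irreducible. For $p=2$ and $p=3$ correction terms are necessary, and we find them. For $p>3$ and $n\geq3$ we also determine the semi-stable deformation rings of the irreducible reductions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
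Let $p$ be a prime, $E$ a finite extension of $\QP$, and $G_{\QP}$ the absolute Galois group of $\QP$. For $p>3$, Park \cite[Propositions 6.1 and 6.2]{Park} found which $3$-dimensional irreducible semi-stable non-crystalline representations with Hodge--Tate weights $(0,1,2)$ have an absolutely irreducible reduction. In this paper, we compute the whole semi-simplified reduction in Hodge--Tate weights $(0,1,\dots,1,2)$, with no hypothesis on the dimension, the prime, the slopes or the monodromy operator.

Let $D$ be an admissible filtered $(\phi,N)$-module of dimension $n\geq2$ over $E$ with these weights. Choose a vector $v$ spanning $\Fil^{2}D$ and a linear form $f$ with kernel $\Fil^{1}D$. Put $\Phi=p^{-1}\phi$ and
\begin{gather*}
\chi(T)=\det(T-\Phi),\qquad Q(T)=T\,\chi(T)\,f\big((T-\Phi)^{-1}v\big),\\
\chi_{0}=\chi(0),\qquad x=p\tr\Phi,\qquad y=p\tr\Phi^{-1}.
\end{gather*}
Since $f(v)=0$, the polynomial $Q$ has degree less than $n$. For odd $p$ we define
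\begin{equation}\label{eq-theta}
\Theta=\begin{cases}
f(Nv)\,\chi+Q&\text{if }p>3,\\
(1+xy)\,f(Nv)\,\chi+Q&\text{if }p=3.
\end{cases}
\end{equation}
For $p=2$ we define $\Theta=\sum_{k=0}^{n}\theta_{k}T^{k}$ by the linear equations
\begin{equation}\label{eq-theta2}
\begin{gathered}
(1+2xy)\,\theta_{n}=-f(Nv),\qquad\theta_{0}=\chi_{0}\theta_{n},\\
(1-yT)\Big(1-\frac{x}{T}\Big)\Theta-2(T^{n}+\chi_{0})\Big(\frac{\theta_{1}T}{\chi_{0}}+\frac{\theta_{n-1}}{T}\Big)\equiv Q\pmod{\chi}.
\end{gathered}
\end{equation}

Let $\omega$ be the mod $p$ cyclotomic character, $\omega_{d}$ the fundamental character of level $d$, and $\mu_{\beta}$ the unramified character sending arithmetic Frobenius to $\beta$. We write $I_{d}(m,\beta)$ for the induction of the character $\omega_{d}^{m}\mu_{\beta}$ of $G_{\mathbb{Q}_{p^{d}}}$ to $G_{\QP}$. For a polynomial $U=\prod_{k}(T-\beta_{k})$ with $U(0)\neq0$ we put $\mu(U)=\bigoplus_{k}\mu_{\beta_{k}}$.

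\begin{theo}\label{theo-main}
Let $\overline{V}$ be the semi-simplified reduction of $\Vst(D)$ over $\overline{\FF}_{p}$. The polynomial $p\chi$ is integral and $\chi_{0}$ is a unit.
\begin{enumerate}
\item Suppose that $\overline{p\chi}\neq0$. Write $\overline{p\chi}=-\beta T^{j}U$ with $U$ monic and $U(0)\neq0$, and put $i=n-j-\deg U$. Then
$$\overline{V}\otimes\omega^{-1}\simeq I_{i}(-1,\beta)\oplus I_{j}\Big(1,\frac{\overline{\chi}_{0}}{\beta U(0)}\Big)\oplus\mu(U).$$
\item Suppose that $\overline{p\chi}=0$. Then \eqref{eq-theta2} has a unique solution if $p=2$, and $\Theta\neq0$ for every $p$. Scale $\Theta$ so that it is integral with reduction $T^{j}U$, where $U$ is monic and $U(0)\neq0$, and put $i=n-j-\deg U$. Then either $i=j=0$ and $\overline{V}\otimes\omega^{-1}\simeq\mu(U)$, or $i,j\geq1$ and
$$\overline{V}\otimes\omega^{-1}\simeq I_{i+j}\Big(p^{i}-1,\,-\frac{\overline{\chi}_{0}}{U(0)}\Big)\oplus\mu(U).$$
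\end{enumerate}
In particular, $\overline{V}$ is irreducible if and only if $\overline{p\chi}=0$ and one coefficient of $\Theta$ has strictly smaller valuation than all the others.
\end{theo}

For $n=3$ and $p>3$ the last assertion gives Park's inequalities. We show by example that these inequalities give the wrong answer at $p=3$, and that the uncorrected polynomial $f(Nv)\chi+Q$ also fails at $p=2$.

The aim of the project described in \cite{Park} is to find the components and multiplicities of the semi-stable deformation rings of irreducible residual representations in weights $(0,1,2)$. We determine these rings in every dimension $n\geq3$.

\begin{theo}\label{theo-def}
Let $p>3$, $n\geq3$, $0<i<n$ and $\bar{\rho}=\omega\otimes I_{n}(p^{i}-1,\beta)$. Assume that the residue field of $E$ contains $\FF_{p^{n}}$ and $\beta$. Then the semi-stable deformation ring of $\bar{\rho}$ in Hodge--Tate weights $(0,1,\dots,1,2)$ is isomorphic to
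$$\OO_{E}[[C,X,Y,t_{1},\dots,t_{2n-4}]]\big/\big(C(XY-p)\big).$$
The component $C=0$ is the crystalline locus. The special fibers of the two components have Hilbert--Samuel multiplicities $1$ and $2$.
\end{theo}

In dimension $2$, reductions of semi-stable representations were computed by Breuil--M\'ezard \cite{BM}, Guerberoff--Park \cite{GP} and Chitrao--Ghate \cite{CG} in small weights, and by Bergdall--Levin--Liu \cite{BLL} for large $\mfl$-invariants. Liu \cite{Liu} treated certain crystalline families of dimension $3$, and Caruso--Lubicz \cite{CL} gave an algorithm that applies to any single representation. We know of no earlier closed formula in our weights for $n\geq4$, or for $n=3$ and $p\leq3$. Other weights, such as $(0,r,s)$ with $s>2$, are not covered here.

As in \cite{BLL,Liu}, we use Kisin modules instead of strongly divisible modules. We record the filtration and the monodromy in a Hodge--Pink lattice, as in Genestier--Lafforgue \cite{GL}. The same Hodge type appears in the study of crystalline moduli spaces by Bartlett--Le Hung--Levin \cite{BLHL}. The new point is that no lattice has to be constructed from $D$. We prove that $\Theta$ is integral on whole families of Frobenius matrices by checking this at ordinary points. Its reduction can then be computed at a monomial matrix. For Theorem~\ref{theo-def} we follow the method of \cite{LLHLM}: deform the Kisin module, and then impose the monodromy condition.

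The rest of the introduction recalls the $p$-adic Hodge theory that we use and fixes notation. In Section~\ref{sec-modp} we show that Frobenius can be made monomial modulo $p$. Section~\ref{sec-fam} places the resulting matrices in two kinds of families, and Section~\ref{sec-int} proves the integrality of $\Theta$, separately for $p>3$, $p=3$ and $p=2$. Section~\ref{sec-red} proves Theorem~\ref{theo-main} and applies it to Park's families. Section~\ref{sec-def} proves Theorem~\ref{theo-def}.

\subsection{Review of $p$-adic Hodge theory}
Our conventions for filtered $(\phi,N)$-modules and for the contravariant functor $\Vst$ are those of \cite{Park}, with uniformizer $p$. The Hodge--Tate weights of $\Vst(D)$ will mean the jumps of the filtration of $D$. We write $\OO$, $\mm$, $\FF$ for the integers, maximal ideal and residue field of $E$. Let $G_{\infty}$ be the absolute Galois group of $\bigcup_{k}\QP(p^{1/p^{k}})$, let $\varphi(u)=u^{p}$, and put $$z=p-u.$$

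\subsubsection{Kisin modules}
Let $D$ be a filtered $(\phi,N)$-module with weights in $[0,2]$, and let $\OO^{\mathrm{an}}$ be the ring of analytic functions on the open unit disc over $E$. We use the following results of Kisin \cite[\S1.2, 1.3.8, 1.3.13, 2.1.5, 2.1.15]{Kis06}; see \cite[\S2]{BLL} for coefficients.
\begin{itemize}
\item There is a free $\varphi$-module $\cM(D)\supset\OO^{\mathrm{an}}\otimes_{E}D$ determined by three properties. The inclusion is an equality away from the points $u^{p^{k}}=p$, $k\geq0$. The map $\varphi^{*}\cM(D)\to\cM(D)$ is an isomorphism away from $u=p$. The completion of $\cM(D)$ at $u=p$ is
\begin{equation}\label{eq-kisin}
\exp\big(N\log(u/p)\big)\sum\nolimits_{k}z^{-k}E[[z]]\otimes_{E}\Fil^{k}D.
\end{equation}
\item The module $D$ is admissible if and only if $\cM(D)$ has a basis in which the matrix $A'$ of $\varphi$ satisfies $A',\,z^{2}A'^{-1}\in\Mat_{n}(\OO[[u]])$. For any such basis, the \'etale $\varphi$-module with matrix $A'$ corresponds, under Fontaine's anti-equivalence \cite{Fon}, to a $G_{\infty}$-stable lattice in $\Vst(D)$.
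\end{itemize}

\subsubsection{\'Etale $\varphi$-modules modulo $p$}
We normalize $\omega_{d}$ by the action of $G_{\mathbb{Q}_{p^{d}}}$ on $(-p)^{1/(p^{d}-1)}$, so that $\omega_{1}=\omega$. Over $\FF((u))$ we have $z=-u$ and $\varphi(z)=z^{p}$. The \'etale $\varphi$-module with basis $e,\varphi(e),\dots,\varphi^{d-1}(e)$ and relation
\begin{equation}\label{eq-cyclic}
\varphi^{d}(e)=\beta z^{m}e
\end{equation}
corresponds to $I_{d}(m,\beta)|_{G_{\infty}}$. Every absolutely irreducible module has this form once $\FF$ is large enough. The group $G_{\infty}$ surjects onto the tame quotient of $G_{\QP}$, so semi-simplifications may be computed on $G_{\infty}$.

The representation $I_{d}(m,\beta)$ is reducible only if $(p^{d}-1)/(p^{d'}-1)$ divides $m$ for a proper divisor $d'$ of $d$. This quotient exceeds $p^{d/2}$. Hence $I_{d}(\pm1,\beta)$ is irreducible, and so is $I_{d}(p^{i}-1,\beta)$ for $0<i<d$, because $\gcd(p^{i}-1,p^{d}-1)<p^{d/2}$.

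\subsection{Notation}
We enlarge $E$ whenever convenient, normalize $v_{p}(p)=1$, and denote reduction modulo $\mm$ by a bar. The standard basis is $e_{1},\dots,e_{n}$, with dual basis $e_{k}^{*}$ and elementary matrices $E_{kl}$. For a function $g$ of $u$, the symbols $g(p)$ and $g'(p)$ denote its value and its $u$-derivative at $u=p$.

A \emph{Frobenius matrix} over $R=\OO$ or $\FF$ is a matrix $A\in\GL_{n}(R[[u]][1/z])$ such that $zA$ and $zA^{-1}$ have entries in $R[[u]]$ and have rank at most $1$ modulo $z$. It defines the operator $m\mapsto A\,m(u^{p})$ on column vectors, again written $\varphi$. A change of basis replaces $A$ by $g^{-1}A\,g(u^{p})$.

We say that $A$ is \emph{attached to $D$} if $zA$ is the matrix of $\varphi$ in a basis of $\cM(D)$. Every $D$ as in Theorem~\ref{theo-main} has an attached Frobenius matrix $A$. Its elementary divisors over $E[[z]]$ are $(z^{-1},1,\dots,1,z)$, so $\det A\in\OO[[u]]^{\times}$. The semi-simplification of the representation corresponding to $\overline{A}$ is $\overline{V}\otimes\omega^{-1}$.

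\section{Frobenius matrices modulo $p$}\label{sec-modp}
In this section, we show that Frobenius can be made monomial modulo $\mm$. The argument has to allow $p\leq3$, where an \'etale $\varphi$-module may contain several lattices of height at most $2$.

\subsection{Simple modules}
\begin{lemm}\label{lemm-simple}
Let $A$ be a Frobenius matrix of size $d$ over $\FF$ whose \'etale $\varphi$-module is absolutely irreducible. If $\FF$ is large enough, then $\FF[[z]]^{d}$ has a basis $(m_{k})_{k\in\mathbb{Z}/d}$ with $\varphi(m_{k})\in\FF^{\times}z^{\epsilon_{k}}m_{k+1}$ and $\epsilon_{k}\in\{-1,0,1\}$.
\end{lemm}

\begin{proof}
Write $A=z^{-1}ab+A_{0}+O(z)$ and $A^{-1}=z^{-1}a'b'+A_{0}'+O(z)$, with constant columns $a,a'$ and constant rows $b,b'$. The polar part of $\det(T-A)$ is $-z^{-1}b\operatorname{adj}(T-A_{0})a$. It vanishes if and only if $bA_{0}^{k}a=0$ for all $k\geq0$.

Suppose first that $\det(T-A)$ has a pole, and let $k$ be minimal with $\beta:=bA_{0}^{k}a\neq0$. If $m\equiv a\bmod z$, then $\varphi^{l}(m)\equiv A_{0}^{l}a$ for $l\leq k$, and $\beta^{-1}z\varphi^{k+1}(m)\equiv a$. For $r\geq1$, the operator $\varphi$ preserves $z^{r}\FF[[z]]^{d}$, since $pr-1\geq r$. So $\beta^{-1}z\varphi^{k+1}$ is a contraction of $a+z\FF[[z]]^{d}$, and it has a fixed point $m_{0}$. The vectors $m_{l}=\varphi^{l}(m_{0})$, $0\leq l\leq k$, are independent modulo $z$, because the matrix $(bA_{0}^{l+l'}a)_{0\leq l,l'\leq k}$ is anti-triangular with $\beta$ on the anti-diagonal. By irreducibility they form a basis. If $\det(T-A^{-1})$ has a pole, we apply this argument to the dual module.

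Suppose now that neither determinant has a pole. Then $\det A$ is a unit, and $bA_{0}^{k}a=b'A_{0}'^{\,k}a'=0$ for all $k$. Scale the basis in \eqref{eq-cyclic} by powers of $z$ to obtain primitive vectors $m_{k}\in\FF[[z]]^{d}$ with $\varphi(m_{k})\in\FF^{\times}z^{\epsilon_{k}}m_{k+1}$. The bounds on the poles give $|\epsilon_{k}|\leq1$. Let $m_{k}^{0}$ be the constant term of $m_{k}$.

If $\epsilon_{k}=-1$, then $bm_{k}^{0}\neq0$ and $m_{k+1}^{0}\in\FF a$. If $\epsilon_{k}=0$, then $m_{k+1}^{0}\in\FF A_{0}m_{k}^{0}$. Hence the periodic sequence $(\epsilon_{k})$ contains no string $-1,0,\dots,0,-1$, even with no zeros. Next apply $A^{-1}$ to the relation for $\varphi(m_{k})$. If $\epsilon_{k}=1$, we get $m_{k}^{0}\in\FF a'$ and $b'm_{k+1}^{0}\neq0$. If $\epsilon_{k}=0$, we get $m_{k}^{0}\in\FF A_{0}'m_{k+1}^{0}+\FF a'$. Reading backwards, we see that no string $1,0,\dots,0,1$ occurs either.

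So the non-zero $\epsilon_{k}$ alternate in sign, and $\sum_{k}\epsilon_{k}=0$. If $r$ is the $z$-adic valuation of $\det(m_{0},\dots,m_{d-1})$, then $pr=r+\sum_{k}\epsilon_{k}$. Thus $r=0$, and the $m_{k}$ form a basis.
\end{proof}

\subsection{Non-simple modules}
\begin{prop}\label{prop-monomial}
Let $D$ be as in Theorem~\ref{theo-main}. After enlarging $E$, there are a Frobenius matrix $A$ attached to $D$ and a monomial matrix $\overline{F}\in\GL_{n}(\FF)$ such that
$$\textup{(I)}\quad\overline{A}=\overline{F},\qquad\text{or}\qquad\textup{(II)}\quad\overline{A}=\overline{F}\diag(z,1,\dots,1,z^{-1}).$$
\end{prop}

\begin{proof}
Start with any attached $A$. Intersect a composition series of the \'etale module of $\overline{A}$ with $\FF[[z]]^{n}$. By Lemma~\ref{lemm-simple}, a change of basis makes $\overline{A}$ block upper triangular with monomial diagonal blocks. The lower blocks of $zA$ and $zA^{-1}$ are then divisible by a uniformizer $\varpi$. Multiply the basis vectors of the $k$-th block by $\varpi^{k/n}$. The result is a Frobenius matrix whose reduction is block diagonal, with the same diagonal blocks. By the rank conditions each of the exponents $\pm1$ occurs at most once. The exponents sum to $0$ because $\det A$ is a unit. Reordering the basis finishes the proof.
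\end{proof}

\section{Families of Frobenius matrices}\label{sec-fam}
In this section, we express $f(Nv)\chi+Q$ through a Frobenius matrix, and then let the matrix vary.

\subsection{The lattice at $u=p$}
For a non-zero vector $v$, a linear form $f$ with $f(v)=0$, and a scalar $c$ with $(f,c)\neq0$, put
$$\Lambda(v,f,c)=\{az^{-1}v+m\;:\;a\in E,\ m\in E[[z]]^{n},\ f(m(p))=ca\}.$$
For $g\in\GL_{n}(E[[z]])$ we have $g=g(p)-zg'(p)+O(z^{2})$, and therefore
\begin{equation}\label{eq-move}
g\,\Lambda(v,f,c)=\Lambda\big(g(p)v,\ fg(p)^{-1},\ c-f(g(p)^{-1}g'(p)v)\big).
\end{equation}
In particular, every lattice with elementary divisors $(z^{-1},1,\dots,1,z)$ has this form with $f\neq0$. It determines the pair $(c,v\otimes f)$ up to a common scalar. For $D$ with weights $(0,1,\dots,1,2)$, formula \eqref{eq-move} shows that $z$ times the lattice \eqref{eq-kisin} is $\Lambda(v,f,-f(Nv)/p)$.

Let $A$ be a Frobenius matrix over $\OO$. Put $\Phi=A|_{u=0}$ and $W=\Phi A^{-1}$. The equation $Z=\Phi\,Z(u^{p})A^{-1}$ has a unique power series solution with constant term $1$. It is $Z=\Phi\zeta A^{-1}$, where
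\begin{equation}\label{eq-zeta}
\zeta=\cdots\zeta_{3}\zeta_{2}\zeta_{1},\qquad\zeta_{k}=\Phi^{k-1}W(u^{p^{k}})\Phi^{1-k}.
\end{equation}
The matrices $p\Phi^{\pm1}$ are integral, and $W-1\in p^{-2}z^{-1}u\,\Mat_{n}(\OO[[u]])$. Hence
\begin{equation}\label{eq-crude}
\zeta_{k}(p)-1,\ \zeta_{k}'(p)\in p^{\,p^{k}-2k-1}\Mat_{n}(\OO),
\end{equation}
and the products giving $\zeta(p)^{\pm1}$ and $\zeta'(p)$ converge uniformly in $A$.

\begin{lemm}\label{lemm-attached}
Let $D$ be a filtered $(\phi,N)$-module with weights $(0,1,\dots,1,2)$. Then $A$ is attached to $D$ if and only if
$$\big(E^{n},\ \Phi,\ \zeta A^{-1}E[[z]]^{n}\big)\simeq\big(D,\ p^{-1}\phi,\ \Lambda(v,f,-f(Nv)/p)\big).$$
\end{lemm}

\begin{proof}
Suppose that $A$ is attached to $D$. Multiply the basis of $\cM(D)$ by the function $\prod_{k\geq0}(1-u^{p^{k}}/p)$. On the new vectors $\varphi\otimes p^{-1}\phi$ has matrix $A$. So their coordinates, with respect to the basis of $D$ obtained at $u=0$, form the matrix $Z$. At $u=p$ they span $z$ times \eqref{eq-kisin}. Changing the basis of $D$ by $\Phi$ gives the isomorphism. Conversely, given the isomorphism, the columns of $Z$ divided by the same function span a module with the three properties that determine $\cM(D)$.
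\end{proof}

\subsection{Two kinds of families}
Fix $\xi\in\Mat_{n}(\OO[[u]])$. Let $\cX$ be the affinoid of triples $(t,\tau,F)$ with $t,\tau$ integral and $F$ integral of unit determinant. We attach to such a point the Frobenius matrix $A$ with
$$A^{-1}=P_{t}\,(1+\tau u\xi)\,F^{-1},$$
where $P_{t}$ is one of the following two matrices. We list with it the triple $(v,f,c)$ such that $P_{t}E[[z]]^{n}=\Lambda(v,f,c)$.
\begin{align*}
\text{(I)}\quad&P_{t}=1+tz^{-1}E_{1n},&(v,f,c)&=(e_{1},te_{n}^{*},1);\\
\text{(II)}\quad&P_{t}=\diag(z^{-1},1,\dots,1,z)+tE_{n1},&(v,f,c)&=(e_{1},e_{n}^{*},t).
\end{align*}
Let $(v_{A},f_{A},c_{A})$ be the triple on the right of \eqref{eq-move} for $g=\zeta$. Let $\chi=\det(T-\Phi)$, and define
\begin{equation}\label{eq-thetaA}
\Theta^{\circ}_{A}=c_{A}\chi-p^{-1}T\chi\,f_{A}\big((T-\Phi)^{-1}v_{A}\big).
\end{equation}
By \eqref{eq-crude}, the coefficients of $\Theta_{A}^{\circ}$ are analytic functions on $\cX$.

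\begin{prop}\label{prop-point}
Let $D$ be as in Theorem~\ref{theo-main}. Then some point $(t,\tau,F)$ of some family gives a matrix $A$ attached to $D$, with $t,\tau\in\mm$, and with $\overline{F}$ monomial in case \textup{(II)}. At this point $\Theta_{A}^{\circ}$ equals $f(Nv)\chi+Q$ times a non-zero scalar.
\end{prop}

\begin{proof}
Take $A$ from Proposition~\ref{prop-monomial}. Write $A^{-1}E[[z]]^{n}=\Lambda(v,f,c)$ with $v$ and $(f,c)$ primitive. The quotient of $z^{-1}\OO[[u]]^{n}$ by $A^{-1}\OO[[u]]^{n}$ has no $p$-torsion, since $\det\overline{A}\neq0$. Therefore
$$A^{-1}\OO[[u]]^{n}=\{az^{-1}v+m:\ a\in\OO,\ m\in\OO[[u]]^{n},\ f(m(p))=ca\},$$
and the same description holds modulo $\mm$.

In case (I) this forces $\overline{f}=0$. After rescaling and a constant change of basis, $(v,f,c)=(e_{1},te_{n}^{*},1)$ with $t\in\mm$. In case (II) it forces $(\overline{v},\overline{f},\overline{c})=(e_{1},e_{n}^{*},0)$ up to scaling. A constant change of basis congruent to $1$ then gives $(v,f,c)=(e_{1},e_{n}^{*},t)$ with $t\in\mm$. In both cases $P_{t}^{-1}A^{-1}$ lies in $\GL_{n}(\OO[[u]])$ and has constant reduction. So it equals $(1+\tau u\xi)F^{-1}$ with $\tau$ a uniformizer. The last assertion follows from Lemma~\ref{lemm-attached}.
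\end{proof}

\section{Integrality of $\Theta$}\label{sec-int}
In this section, we correct $\Theta_{A}^{\circ}$ to a polynomial that is integral on the family. We use the following form of the maximum principle.

\begin{lemm}\label{lemm-max}
Consider the affinoid attached to a smooth affine $\OO$-scheme with geometrically irreducible special fiber. Suppose that an analytic function on it is integral at all points specializing into a non-empty open subset. Then it is integral everywhere, and its reduction at a point depends only on the specialization of that point.
\end{lemm}

\begin{proof}
A non-zero function is a scalar times an element of the completed coordinate ring with non-zero reduction. That reduction does not vanish identically on the open subset, so the scalar is integral.
\end{proof}

Let $\cH$ be the affinoid of polynomials
$$\chi=T^{n}+p^{-1}(h_{n-1}T^{n-1}+\dots+h_{1}T)+\chi_{0}$$
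with $h_{k}$ integral and $\chi_{0}$ a unit. On $\cH$ we put $x=-h_{n-1}$, $y=-h_{1}/\chi_{0}$ and $\cE(T)=(1-yT)(1-x/T)$. At every point of $\cX$ we have $\chi\in\cH$. Indeed, $\det\Phi$ is a unit, and $\Phi$ is an integral matrix plus $p^{-1}$ times an integral matrix of rank at most $1$.

Let $\cP_{\chi}$ be the $n$-dimensional space of polynomials $\sum_{k=0}^{n}\theta_{k}T^{k}$ with $\theta_{0}=\chi_{0}\theta_{n}$. It contains $\chi$ and $\Theta_{A}^{\circ}$. For $p=2$ and $\Theta\in\cP_{\chi}$, let $M\Theta$ be the polynomial of degree at most $n$ whose coefficient of $T^{n}$ is $-(1+2xy)\theta_{n}$ and which satisfies
$$M\Theta\equiv\cE\,\Theta-2(T^{n}+\chi_{0})\big(\theta_{1}T/\chi_{0}+\theta_{n-1}/T\big)\pmod{\chi}.$$
Then $M\Theta\in\cP_{\chi}$. To see this, note that the right side is congruent to
\begin{equation}\label{eq-Xi}
\Xi=\cE\,\Theta+2(\chi-T^{n}-\chi_{0})\big(\theta_{1}T/\chi_{0}+\theta_{n-1}/T\big)+\theta_{n}(yT+x/T)\chi.
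\end{equation}
This is a polynomial of degree at most $n$, and its extreme coefficients satisfy
$$\Xi_{n}=\Xi_{0}/\chi_{0}=(1+xy/2)\theta_{n}-y\theta_{n-1}-x\theta_{1}/\chi_{0}.$$
The system \eqref{eq-theta2} says exactly that $M\Theta=f(Nv)\chi+Q$. We define
$$\Theta_{A}=\Theta_{A}^{\circ}\ \ (p>3),\qquad\Theta_{A}=\Theta_{A}^{\circ}+xy\,c_{A}\chi\ \ (p=3),\qquad\Theta_{A}=M^{-1}\Theta_{A}^{\circ}\ \ (p=2).$$

\begin{prop}\label{prop-int}
At every point of $\cX$ with $\overline{p\chi}=0$, the polynomial $\Theta_{A}$ is defined and integral. Its reduction depends only on $(\overline{t},\overline{\tau},\overline{F})$.
\end{prop}

The proof occupies the rest of the section.

\subsection{Generic points}
If $x$ and $y$ are units, then $\chi$ has a root $\alpha$ of valuation $-1$, a root $\alpha'$ of valuation $1$, and unit roots $\beta_{1},\dots,\beta_{n-2}$. The units $x_{0}=p\alpha$ and $y_{0}=p/\alpha'$ are congruent to $x$ and $y$ modulo $p$. We call such a $\chi$ \emph{generic} if moreover the $\overline{\beta}_{k}$ are distinct and the $\cE(\beta_{k})$ are units. This is a non-empty open condition on the specialization of $\chi$.

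Let $\chi$ be generic and $\Theta\in\cP_{\chi}$. Put $c=\theta_{n}$, and define the \emph{weight} of $\Theta$ at a root $\beta$ of $\chi$ by $w(\beta)=-p\,\Theta(\beta)/(\beta\chi'(\beta))$. Then
$$\frac{\Theta}{\chi}=c-\frac{1}{p}\sum_{\beta}\frac{\beta\,w(\beta)}{T-\beta},\qquad\sum_{\beta}w(\beta)=0.$$
Thus $c,w(\alpha),w(\beta_{1}),\dots,w(\beta_{n-2})$ are linear coordinates on $\cP_{\chi}$. If $\pi_{\beta}$ is the spectral projector of $\Phi$ at $\beta$, then $\Theta_{A}^{\circ}$ has weights $w_{A}(\beta)=f_{A}(\pi_{\beta}v_{A})$.

\begin{lemm}\label{lemm-L}
The lattice $\cL$ of integral polynomials in $\cP_{\chi}$ is given by
$$c\in\OO,\qquad w(\beta_{k})\in p^{2}\OO,\qquad w(\alpha)\equiv-pc\pmod{p^{2}}.$$
\end{lemm}

\begin{proof}
The polynomial $\Theta$ is integral if and only if the Gauss norm of
$$\frac{\Theta}{\chi}=\Big(c+\frac{w(\alpha)}{p}\Big)-w(\alpha)\frac{T}{pT-x_{0}}-\sum_{k}\frac{w(\beta_{k})}{p}\,\frac{\beta_{k}}{T-\beta_{k}}-w(\alpha')\frac{y_{0}^{-1}}{T-\alpha'}$$
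is at most $|p|$. The rational functions on the right reduce to non-zero multiples of $1$, $T$, $(T-\overline{\beta}_{k})^{-1}$ and $T^{-1}$, which are linearly independent. So the condition is that $p$ divide $c+w(\alpha)/p$, $w(\alpha)$, $w(\beta_{k})/p$ and $w(\alpha')$. Since the weights sum to $0$, this is the stated condition.
\end{proof}

Call a point of $\cX$ \emph{generic} if $t$ is a unit and $\chi$ is generic. Such points exist. Indeed, for a unit $t$ the matrix $P_{t}|_{u=0}$ has elementary divisors $(p^{-1},1,\dots,1,p)$, so $F$ can be chosen to make $\Phi$ conjugate to any diagonal matrix with these elementary divisors.

Fix a generic point. Scaling $(f,c)$ by a unit, we may assume that $c=1$. Then $v$ and $f$ are primitive, and
$$A^{-1}=(1+z^{-1}B)\,G^{-1}g,\qquad B=v\otimes f,\quad G\in\GL_{n}(\OO),\quad g\in1+u\Mat_{n}(\OO[[u]]).$$
In particular, $p\Phi=G(p-B)$ and $p\Phi^{-1}=(p+B)G^{-1}$. Put
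$$w(\beta)=f(\pi_{\beta}v),\qquad m_{k}=f(\Phi^{k}v)=\sum\nolimits_{\beta}w(\beta)\beta^{k}.$$

\begin{lemm}\label{lemm-proj}
All the $\pi_{\beta}$ are integral, and $f\equiv f\pi_{\alpha}$ and $v\equiv\pi_{\alpha'}v$ modulo $p$. Modulo $p^{2}$ we have $w(\beta_{k})\equiv0$, $w(\alpha)\equiv-p$ and $w(\alpha')\equiv p$.
\end{lemm}

\begin{proof}
The integral matrix $p\Phi$ has exactly one unit eigenvalue, so $\pi_{\alpha}$ is integral. The $2\times2$ minors of $p\Phi$ vanish modulo $p$, so $p\Phi\equiv0\bmod p$ on $\ker\pi_{\alpha}$. Hence $\Phi$ is integral on $\ker\pi_{\alpha}$, and $f(1-\pi_{\alpha})\equiv0\bmod p$. The same argument for $p\Phi^{-1}$ shows that $\pi_{\alpha'}$ is integral and that $(1-\pi_{\alpha'})v\equiv0\bmod p$. The other projectors are integral because the $\overline{\beta}_{k}$ are distinct.

It follows that $w(\beta_{k})\in p^{2}\OO$ and that $m_{1}\equiv\alpha w(\alpha)\bmod p$. Also $x_{0}\equiv\tr(p\Phi)\equiv-f(Gv)=-m_{1}\bmod p$. This gives the congruence for $w(\alpha)$. The one for $w(\alpha')$ follows from $f(v)=0$.
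\end{proof}

Since $B^{2}=0$, the factors in \eqref{eq-zeta} are
$$\zeta_{k}=(1+\gamma_{k}B_{k})\cdot\Phi^{k-1}g(u^{p^{k}})\Phi^{1-k},\qquad\gamma_{k}=\frac{1}{p-u^{p^{k}}}-\frac{1}{p},\quad B_{k}=\Phi^{k}B\Phi^{-k}.$$
Here $B_{1}=GBG^{-1}$ is integral, so $p^{2k-2}B_{k}$ is integral. Moreover, $\gamma_{k}(p)$ and $\gamma_{k}'(p)$ have valuation at least $p^{k}-2$. Consider values and first derivatives at $u=p$. Those of $1+\gamma_{k}B_{k}$ agree with those of $1$ modulo $p^{p^{k}-2k}$. Those of $\Phi^{k-1}g(u^{p^{k}})\Phi^{1-k}$ agree with those of $1$ modulo $p^{p^{k}-2k+2}$. So all of them are integral, and \emph{modulo $p^{2}$ only the factors $1+\gamma_{k}B_{k}$ with $(p,k)=(3,1),(2,1),(2,2)$ contribute to $\zeta(p)$ and $\zeta'(p)$}.

In each case below we find Laurent polynomials $J$ and $J^{*}$ with integral coefficients such that $v_{A}\equiv J(\Phi)v$ and $f_{A}\equiv fJ^{*}(\Phi)$ modulo $p^{2}$. As $v_{A}$ and $f_{A}$ are integral, Lemma~\ref{lemm-proj} then gives
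\begin{equation}\label{eq-weights}
w_{A}(\alpha)\equiv(JJ^{*})(\alpha)\,w(\alpha)\bmod p^{2},\qquad w_{A}(\beta_{k})\equiv(JJ^{*})(\beta_{k})\,w(\beta_{k})\bmod p^{3}.
\end{equation}

\subsection{The first case: $p>3$}
Here $J=J^{*}=1$ and $c_{A}\equiv1\bmod p^{2}$. By Lemmas~\ref{lemm-L} and~\ref{lemm-proj}, the polynomial $\Theta_{A}$ is integral at generic points. Lemma~\ref{lemm-max} now gives Proposition~\ref{prop-int}.

\subsection{The second case: $p=3$}
We have $\gamma_{1}(3)=-3/8\equiv3\bmod9$ and $\gamma_{1}'(3)\equiv0\bmod3$. Hence
$$J=1+3m_{-1}T,\qquad J^{*}=1-3m_{1}T^{-1},\qquad c_{A}\equiv1\bmod3.$$
Modulo $3$ we have $m_{-1}\equiv w(\alpha')/\alpha'\equiv y$, so $J(\alpha)\equiv1+xy$ and $J^{*}(\alpha)\equiv1$. By \eqref{eq-weights},
$$w_{A}(\beta_{k})\equiv0,\qquad w_{A}(\alpha)\equiv-3(1+xy)c_{A}\pmod9.$$
The polynomial $\Theta_{A}$ has these weights, and its coefficient of $T^{n}$ is $(1+xy)c_{A}$. So it is integral at generic points, and Lemma~\ref{lemm-max} applies again.

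\subsection{The third case: $p=2$}
For generic $\chi$ put $r=x_{0}y_{0}$. Define a lattice $\cL'\subset\cP_{\chi}$ by
$$c\in\OO,\qquad w(\beta_{k})\in4\OO,\qquad w(\alpha)\equiv(2+r+2r^{2})\,c+\frac{r}{2}\sum_{k}\frac{w(\beta_{k})}{\cE(\beta_{k})}\pmod4.$$
It has the same covolume as $\cL$.

For coordinates $(c,w)$ satisfying the conditions of Lemma~\ref{lemm-L}, write $w(\alpha)=2s$, $w(\alpha')=2s'$ and $\sum_{k}w(\beta_{k})=4\sigma$. Then $s\equiv s'\equiv c\bmod2$ and $s+s'=-2\sigma$. The sums $m_{k}=\sum_{\beta}w(\beta)\beta^{k}$ satisfy
\begin{equation}\label{eq-moments}
m_{1}\equiv sx_{0},\quad m_{-1}\equiv s'y_{0},\quad2m_{2}\equiv sx_{0}^{2},\quad2m_{-2}\equiv s'y_{0}^{2}\pmod4.
\end{equation}

\begin{lemm}\label{lemm-two-a}
At a generic point of $\cX$ we have $\Theta_{A}^{\circ}\in\cL'$.
\end{lemm}

\begin{proof}
We have $\gamma_{1}(2)=-1$, $\gamma_{1}'(2)=1$, $\gamma_{2}(2)=-4/7$ and $\gamma_{2}'(2)=8/49$. Hence, modulo $4$,
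$$\zeta(2)\equiv(1+4B_{2})(1-B_{1}),\qquad\zeta(2)^{-1}\zeta'(2)\equiv B_{1}+8(1+B_{1})B_{2}(1-B_{1}).$$
This gives
\begin{gather*}
J=1-m_{-1}T+4(m_{-2}-m_{-1}^{2})T^{2},\qquad J^{*}=1+m_{1}T^{-1}-4(m_{2}+m_{1}^{2})T^{-2},\\
c_{A}\equiv1-m_{1}m_{-1}-8(m_{2}+m_{1}^{2})(m_{-2}-m_{-1}^{2})\pmod4.
\end{gather*}
By Lemma~\ref{lemm-proj} we may use \eqref{eq-moments} with $c=1$. Then $s^{2}\equiv1$ and $ss'\equiv-1+2\sigma$ modulo $4$. We find, modulo $4$,
$$2J(\alpha)\equiv2-s'r+s'r^{2}-2r^{2},\qquad J^{*}(\alpha)\equiv1+2s\equiv-1,$$
and therefore
$$w_{A}(\alpha)\equiv2-r+3r^{2}+2\sigma(r+r^{2}),\qquad c_{A}\equiv1+r+2r^{2}+2\sigma r.$$
Multiplying out shows that $w_{A}(\alpha)\equiv(2+r+2r^{2})c_{A}+2\sigma r\bmod4$. Finally, $(JJ^{*})(\beta_{k})\equiv\cE(\beta_{k})\bmod2$. So \eqref{eq-weights} gives $w_{A}(\beta_{k})\in4\OO$ and $\sum_{k}w_{A}(\beta_{k})/\cE(\beta_{k})\equiv4\sigma\bmod8$.
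\end{proof}

\begin{lemm}\label{lemm-two-b}
For generic $\chi$ we have $M\cL\subset\cL'$.
\end{lemm}

\begin{proof}
Let $\Theta\in\cL$ have coordinates $(c,w)$. The weights of $M\Theta$ are
$$\widetilde{w}(\beta)=\cE(\beta)w(\beta)+\frac{4(\beta^{n}+\chi_{0})}{\beta\chi'(\beta)}\Big(\frac{\theta_{1}\beta}{\chi_{0}}+\frac{\theta_{n-1}}{\beta}\Big).$$
Since $v_{2}(\chi'(\beta_{k}))=-1$, we get $\widetilde{w}(\beta_{k})\equiv\cE(\beta_{k})w(\beta_{k})\bmod8$.

At $\alpha$ we have $(\alpha^{n}+\chi_{0})/(\alpha\chi'(\alpha))\equiv1\bmod2$ and $1-x/\alpha\equiv-1\bmod4$. Expanding $\Theta/\chi$ at $T=0$ gives $2\theta_{1}/\chi_{0}=m_{-1}-cy$. Also $(s-c)y\equiv(s-c)y_{0}\bmod4$. Hence, modulo $4$,
$$\widetilde{w}(\alpha)\equiv-2s+sx_{0}y+x_{0}(s'y_{0}-cy)\equiv2c+r(s+s'-c)\equiv(2-r)c+2\sigma r.$$
This is the required congruence, because $-(1+2xy)(2+r+2r^{2})\equiv2-r\bmod4$.
\end{proof}

We can now finish the proof of Proposition~\ref{prop-int}. The determinant of $M$ is a polynomial over $\mathbb{Q}$ in the $h_{k}$ and $\chi_{0}^{\pm1}$. It is integral at generic $\chi$ by Lemma~\ref{lemm-two-b}, and hence on $\cH$. If all the $h_{k}$ vanish, then $M\Theta=\Theta-2\theta_{n}\chi$ and $\det M=-1$. So the affinoid $\cX'\subset\cX$ on which $\det M$ is a unit contains every point with $\overline{p\chi}=0$. At a generic point of $\cX'$, comparing covolumes gives $M\cL=\cL'$. Thus $\Theta_{A}$ is integral there by Lemma~\ref{lemm-two-a}. Lemma~\ref{lemm-max} for $\cX'$ completes the proof.\qed

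\section{Reduction modulo $p$}\label{sec-red}
In this section, we prove the main theorem and write it out in dimension $3$.

\subsection{Proof of Theorem~\ref{theo-main}}
Take the point $(t,\tau,F)$ of Proposition~\ref{prop-point}. We have seen that $\chi\in\cH$. If $\overline{p\chi}=0$, then $M$ is invertible when $p=2$, and for every $p$ the polynomials $\Theta$ and $\Theta_{A}$ differ by a non-zero scalar. Let $F_{0}$ be a lift of $\overline{F}$, chosen monomial in case (II). The point $(0,0,F_{0})$ has the same $\overline{A}$, $\overline{p\chi}$ and $\overline{\chi}_{0}$ as $(t,\tau,F)$. If $\overline{p\chi}=0$, it also has the same $\overline{\Theta}_{A}$, by Proposition~\ref{prop-int}. So we may compute at $(0,0,F_{0})$.

Whenever $\chi$ is integral, $x$ and $y$ are divisible by $p$. The linear map $\Theta_{A}^{\circ}\mapsto\Theta_{A}$ is then congruent to the identity modulo $p$ on integral polynomials.

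In case (I) we have $A=F_{0}$, $\zeta=1$ and $\Theta_{A}^{\circ}=\chi=\det(T-F_{0})$. Thus $\overline{p\chi}=0$, $i=j=0$, and $\overline{V}\otimes\omega^{-1}\simeq\mu(\overline{\Theta}_{A})$.

In case (II) we have $\Phi=F_{0}\diag(p,1,\dots,1,p^{-1})$. All the $\zeta_{k}$ are diagonal, and $\zeta(p)$ has unit diagonal entries. So $c_{A}=0$, and $\Theta_{A}^{\circ}$ is a unit times $p^{-1}T\chi\,e_{n}^{*}((T-\Phi)^{-1}e_{1})$. Let $\widetilde{U}$ be the characteristic polynomial of $F_{0}$ on the cycles containing neither $e_{1}$ nor $e_{n}$, and let $U$ be its reduction. These cycles contribute $\mu(U)$ to $\overline{V}\otimes\omega^{-1}$.

Suppose that $e_{n}$ and $e_{1}$ lie in different cycles, of lengths $i$ and $j$. Then
$$\chi=(T^{i}-p^{-1}b)(T^{j}-pb')\,\widetilde{U}$$
for units $b,b'$. So $\overline{p\chi}=-\overline{b}\,T^{j}U$ and $\overline{\chi}_{0}=\overline{bb'}\,U(0)$. By \eqref{eq-cyclic}, the two cycles contribute $I_{i}(-1,\overline{b})$ and $I_{j}(1,\overline{b'})$. This proves (1).

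Suppose finally that $e_{1}$ and $e_{n}$ lie in one cycle of length $d$, with $F_{0}^{i}e_{1}\in\OO e_{n}$ and $0<i<d$. On this cycle $\Phi^{d}$ is a unit scalar $b$, and
$$(T-\Phi)^{-1}=(T^{d}-b)^{-1}\sum_{k=0}^{d-1}T^{d-1-k}\Phi^{k}.$$
Thus $\chi=(T^{d}-b)\widetilde{U}$ is integral. Since $\Phi^{i}e_{1}\in p\OO^{\times}e_{n}$, the polynomial $\Theta_{A}^{\circ}$ is a unit times $T^{d-i}\widetilde{U}$. Modulo $\mm$ we have $\varphi^{d}(e_{1})=\overline{b}\,z^{p^{d-1-i}(p^{i}-1)}e_{1}$. So the cycle contributes $I_{d}(p^{i}-1,\overline{b})$, where $\overline{b}=-\overline{\chi}_{0}/U(0)$. This proves (2). The criterion for irreducibility follows.\qed

\subsection{The families $D_{[0,\frac12]}$ and $D_{[\frac12,1]}$}
The two families of \cite[\S3]{Park} have $Ne_{1}=e_{3}$, $Ne_{2}=Ne_{3}=0$, $\phi e_{3}=\lambda e_{3}$ and $2v_{p}(\lambda)+v_{p}(\eta)=2$. The subscript gives the range of $v_{p}(\lambda)$. With the following choices of $v$ and $f$ we have $f(Nv)=1$, and we write $Q=q_{2}T^{2}+q_{1}T$.

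For $D_{[0,\frac12]}$ we have $\phi e_{1}=p\lambda e_{1}+e_{2}$, $\phi e_{2}=\eta e_{2}$, $v=e_{1}+\mfl_{1}e_{3}$ and $f=e_{3}^{*}-\mfl_{1}e_{1}^{*}-\mfl_{2}e_{2}^{*}$. Hence
$$pq_{2}=(1-p)\lambda\mfl_{1}-\mfl_{2},\qquad p^{2}q_{1}=\lambda\big(\mfl_{2}-(1-p)\eta\mfl_{1}\big).$$

For $D_{[\frac12,1]}$ we have $\phi e_{1}=p\lambda e_{1}$, $\phi e_{2}=\eta e_{2}+e_{3}$, $v=e_{1}+\mfl_{1}e_{2}+\mfl_{2}e_{3}$ and $f=e_{3}^{*}-\mfl_{2}e_{1}^{*}$. Hence
$$pq_{2}=(1-p)\lambda\mfl_{2}+\mfl_{1},\qquad p^{2}q_{1}=-\lambda\big(p\mfl_{1}+(1-p)\eta\mfl_{2}\big).$$

In both families $\chi=T^{3}-p^{-1}xT^{2}+p^{-1}\delta yT-\delta$, where
$$x=(1+p)\lambda+\eta,\qquad y=\frac{p(1+p)}{\lambda}+\frac{p^{2}}{\eta},\qquad\delta=\frac{\lambda^{2}\eta}{p^{2}}.$$
So $\overline{p\chi}=0$ exactly when $0<v_{p}(\lambda)<1$. In this range $\Theta$ is proportional to $T^{3}+aT^{2}+bT-\delta$. For odd $p$,
$$a=\frac{q_{2}}{\kappa}-\frac{x}{p},\qquad b=\frac{q_{1}}{\kappa}+\frac{\delta y}{p},\qquad\kappa=\begin{cases}1&\text{if }p>3,\\1+xy&\text{if }p=3.\end{cases}$$
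For $p=2$, the identity $Q=\Xi-\Xi_{3}\chi$ and \eqref{eq-Xi} show that $(a,b)$ is the solution of
\begin{align*}
\big(1+\tfrac{xy}{2}\big)a+\big(\tfrac{x^{2}}{2\delta}-2y\big)b&=-(1+2xy)q_{2}-\tfrac{x+\delta y^{2}}{2}-\tfrac{x^{2}y}{4},\\
\big(\tfrac{\delta y^{2}}{2}-2x\big)a+\big(1+\tfrac{xy}{2}\big)b&=-(1+2xy)q_{1}+\tfrac{\delta y+x^{2}}{2}+\tfrac{\delta xy^{2}}{4}.
\end{align*}
The determinant of this system is the unit $1-3xy+x^{3}/\delta+\delta y^{3}$. Theorem~\ref{theo-main} now reads as follows.

\begin{coro}\label{coro-three}
Let $p$ be any prime, and let $D$ belong to either family, with $0<v_{p}(\lambda)<1$. Then
$$\overline{V}\simeq\begin{cases}
I_{3}(p+2,\overline{\delta})&\text{if }v_{p}(a)<\min\{0,v_{p}(b)\},\\
I_{3}(2p+1,\overline{\delta})&\text{if }v_{p}(b)<\min\{0,v_{p}(a)\},\\
I_{2}\big(2,\overline{\delta a/b}\big)\oplus\omega\mu_{-\overline{b/a}}&\text{if }v_{p}(a)=v_{p}(b)<0,\\
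\omega\otimes\mu(T^{3}+\overline{a}T^{2}+\overline{b}T-\overline{\delta})&\text{if }v_{p}(a)\geq0\text{ and }v_{p}(b)\geq0.
\end{cases}$$
\end{coro}

\subsection{Some remarks}
\subsubsection{}
Let $p>3$ and consider $D_{[0,\frac12]}$. Put $a'=\lambda(\mfl_{1}-1)/p$ and $b'=\lambda(\mfl_{2}+p\lambda)/p^{2}$. Modulo $\OO$ we have
$$a\equiv(1-p)a'-(p/\lambda)b',\qquad b\equiv b'-(1-p)(\eta/p)a'.$$
The first two conditions of Corollary~\ref{coro-three} therefore become
$$v_{p}(a')<\min\{0,v_{p}(b'-\eta a'/p)\}\qquad\text{and}\qquad v_{p}(b')<\min\{0,v_{p}(a')\}.$$
These are conditions (2) and (1) of \cite[Proposition 6.1]{Park}. The other family gives \cite[Proposition 6.2]{Park} in the same way. The 2014 arXiv version of \cite{Park} matches the two inertial types with these conditions in the opposite order; our assignment comes from \eqref{eq-cyclic}.

\subsubsection{}
The polynomial $Q$ is linear in $(\mfl_{1},\mfl_{2})$. So for $p=3$ Park's inequalities must be applied to $(\mfl_{1}/\kappa,\mfl_{2}/\kappa)$. This changes the answer. In $D_{[0,\frac12]}$ take $v_{3}(\lambda)=\frac15$, $\mfl_{1}=1$ and $\mfl_{2}=-3\lambda$. The uncorrected inequalities predict a reducible reduction. But $v_{3}(\kappa-1)=\frac35$, so $v_{3}(a)=-\frac15$ and $v_{3}(b)\geq0$. The reduction is therefore irreducible.

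\subsubsection{}
The correction at $p=2$ is already visible for $n=2$. Let $\phi=\diag(p^{3/2},p^{1/2})$, $Ne_{1}=e_{2}$ and $v=e_{1}+\mfl e_{2}$. For odd $p$, Theorem~\ref{theo-main} says that $\overline{V}$ is irreducible if and only if $v_{p}(\mfl-1)<\frac12$, in agreement with \cite{CG} for $p>3$. For $p=2$, the system \eqref{eq-theta2} gives $\theta_{1}/\theta_{2}=(37\mfl-30)/\sqrt{2}$. The condition thus becomes $v_{2}(\mfl)<\frac12$. Bhattacharya and Venugopal \cite{BV} found a similar shift at $p=2$ for $2$-dimensional crystalline representations.

\section{Semi-stable deformation rings}\label{sec-def}
In this section, we prove Theorem~\ref{theo-def}, and we keep its hypotheses. Let $R$ be the semi-stable deformation ring of Kisin \cite{Kis08}. It is the reduced $\OO$-flat quotient of the universal deformation ring of $\bar{\rho}$ whose $\QPB$-points are the semi-stable lifts with the given weights. Let $R_{\infty}$ be the pro-Artinian universal deformation ring of $\bar{\rho}|_{G_{\infty}}$.

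\subsection{A smooth ambient space}
\begin{lemm}\label{lemm-surj}
The map $R_{\infty}\to R$ is surjective.
\end{lemm}

\begin{proof}
It suffices to show that $H^{1}(G_{\QP},\operatorname{ad}\bar{\rho})\to H^{1}(G_{\infty},\operatorname{ad}\bar{\rho})$ is injective; compare \cite[\S3]{LLHLM}. A non-zero class in the kernel gives an extension of $\FF$ by $\operatorname{ad}\bar{\rho}$ in which some lift of $1$ is fixed by $G_{\infty}$ but not by $G_{\QP}$. For some $k$, this vector generates a quotient of the permutation module on the $p^{k}$-th roots of $p$. That module is the group ring $\FF[\mu_{p^{k}}]$. Its submodules are the powers of the augmentation ideal, and its first two graded pieces are $1$ and $\omega$. So $\omega$ would be a constituent of $\operatorname{ad}\bar{\rho}$.

The inertial characters of $\operatorname{ad}\bar{\rho}$ are powers of $\omega_{n}$ with exponents $\sum_{k=0}^{n-1}d_{k}p^{k}$, where $|d_{k}|\leq2$ and $\sum_{k}d_{k}=0$. As $p>3$, the integer $\sum_{k}(d_{k}-1)p^{k}$ is non-zero and has absolute value less than $p^{n}-1$. So none of these characters is $\omega$.
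\end{proof}

The representation $\bar{\rho}\otimes\omega^{-1}$ corresponds to $\overline{A}=\overline{F}_{0}P_{0}^{-1}$, where $P_{t}$ is of kind (II) and $F_{0}$ is a monomial matrix whose permutation $\varsigma$ is an $n$-cycle. Let $\mathfrak{p}\subset\Mat_{n}(\FF)$ be the stabilizer of the flag $\FF e_{1}\subset\ker e_{n}^{*}$. It has codimension $2n-3$.

Put $\partial H=H-\overline{A}\,H(u^{p})\,\overline{A}^{-1}$. For $H\in\Mat_{n}(\FF[[u]])$, the matrix $\partial H$ is integral if and only if $H(0)\in\mathfrak{p}$. Since $p-2>1$, the map $\partial$ is bijective on $u\Mat_{n}(\FF[[u]])$. Its kernel consists of the scalars, by Schur's lemma. So the induced map $\mathfrak{p}\to\Mat_{n}(\FF)$ has a cokernel of dimension $2n-2$. Lift a basis of this cokernel to $S_{1},\dots,S_{2n-2}\in\Mat_{n}(\OO)$, and define
\begin{equation}\label{eq-versal}
A^{-1}=P_{t}F_{0}^{-1}\Big(1+\sum\nolimits_{k}s_{k}S_{k}\Big)\qquad\text{over}\qquad\cR=\OO[[t,s_{1},\dots,s_{2n-2}]].
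\end{equation}
The \'etale $\varphi$-module with matrix $zA$ gives a map $R_{\infty}\to\cR$.

\begin{lemm}\label{lemm-versal}
The map $R_{\infty}\to\cR$ is surjective, and $R_{\infty}\to R$ factors through it.
\end{lemm}

\begin{proof}
Suppose that a tangent vector $(t,s_{k})$ gives the trivial \'etale deformation. Then
$$tz^{-1}\overline{F}_{0}E_{n1}\overline{F}_{0}^{-1}+\sum\nolimits_{k}s_{k}\overline{S}_{k}=\partial H$$
for some $H\in\Mat_{n}(\FF((u)))$. If $H$ has a pole of order $m\geq0$, then $pm\leq m+2$, so $m=0$. The $(n,1)$ entry of $P_{0}^{-1}H(u^{p})P_{0}$ then has no term in $z^{-1}$. Hence $t=0$, $H(0)\in\mathfrak{p}$, and all the $s_{k}$ vanish. This proves surjectivity.

The same bound on poles shows that every isomorphism between the \'etale modules of two Frobenius matrices over $\FF$ is integral. So any $\QPB$-point of $R$ has a Frobenius matrix $A_{1}$ lifting $\overline{A}$. As in Proposition~\ref{prop-point}, we may write $A_{1}^{-1}=P_{t}g$ with $t\in\mm$ and $\overline{g}=\overline{F}_{0}^{-1}$.

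Suppose that $A_{1}$ agrees with a specialization of \eqref{eq-versal} modulo $\varpi^{m}$, where $\varpi$ is a uniformizer and $m\geq1$. The change of basis $1+\varpi^{m}H$, with $\overline{H}(0)\in\mathfrak{p}$, multiplies $A_{1}^{-1}$ on the right by $1+\varpi^{m}\partial\overline{H}$ modulo $\varpi^{m+1}$. By the choice of the $S_{k}$, we can choose $H$ and adjust $t$ and the $s_{k}$ to obtain agreement modulo $\varpi^{m+1}$. A constant change of basis congruent to $1$ modulo $\varpi^{m+1}$ restores the form $P_{t}g$. In the limit, $A_{1}$ becomes a specialization of \eqref{eq-versal}. Thus every $\QPB$-point of $R$ factors through $\cR$. Since $R$ is reduced and flat, the lemma follows.
\end{proof}

\subsection{The monodromy condition}
By Lemmas~\ref{lemm-surj} and~\ref{lemm-versal}, the ring $R$ is a quotient of $\cR$. By \eqref{eq-crude}, the function $c_{A}$ lies in $\cR$ and is congruent to $t$ modulo $p$. The coefficients $h_{k}$ of $p\chi$ lie in the maximal ideal of $\cR$. Put
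$$\Delta=p\prod_{\beta,\beta'}(1-p\beta/\beta'),$$
where $\beta$ and $\beta'$ run independently over the roots of $\chi$.

\begin{lemm}\label{lemm-points}
A $\QPB$-point of $\cR$ is a point of $R$ if and only if $c_{A}\Delta=0$. It is crystalline if and only if $c_{A}=0$.
\end{lemm}

\begin{proof}
As $\bar{\rho}|_{G_{\infty}}$ is irreducible, stable lattices are unique up to scaling. By Lemma~\ref{lemm-attached}, a point therefore belongs to $R$ if and only if there is a matrix $N$ with
$$N\Phi=p\Phi N,\qquad f_{A}(Nv_{A})=-pc_{A}.$$
We can take $N=0$ exactly when $c_{A}=0$. If $N\neq0$, then two eigenvalues of $\Phi$ have ratio $p$, so $\Delta=0$.

Conversely, let $\beta$ and $p\beta$ be eigenvalues of $\Phi$. All its eigenvalues have valuation in $(-1,1)$, because $\overline{p\chi}=0$. So $|\beta|>1>|p\beta|$. Choose a non-zero column $e$ and a non-zero row $e^{*}$ with $\Phi e=\beta e$ and $e^{*}\Phi=p\beta e^{*}$. A multiple of $e\otimes e^{*}$ serves as $N$, provided that $f_{A}(e)\neq0$ and $e^{*}(v_{A})\neq0$.

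Suppose that $f_{A}(e)=0$. Then the meromorphic vector $m=Z^{-1}e$ has no pole at $u=p$. It satisfies $m=\beta^{-1}A\,m(u^{p})$, so it is analytic on the open unit disc. Its Gauss norms at radii $|p|<\varrho<1$ satisfy
$$|m|_{\varrho}\leq|\beta|^{-1}\varrho^{-1}|m|_{\varrho^{p}}\leq|\beta|^{-1}\varrho^{-1}|m|_{\varrho}.$$
For $\varrho$ near $1$ this forces $m=0$, a contradiction. If $e^{*}(v_{A})=0$, the same argument applies to the row $m=e^{*}Z$, which satisfies $m=p\beta\,m(u^{p})A^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-def}]
The function $\Delta$ is a polynomial over $\mathbb{Q}$ in the $h_{k}$ and $\chi_{0}^{\pm1}$. At a generic $\chi\in\cH$ it is integral, and modulo $\mm$
$$\Delta\equiv-x\prod_{k}(1-y\beta_{k})\cdot y\prod_{k}(1-x/\beta_{k})\equiv-XY_{1},$$
where
$$X=-\sum_{k=1}^{n-1}h_{k}y^{n-1-k},\qquad Y_{1}=-\chi_{0}^{-1}\sum_{k=1}^{n-1}h_{k}x^{k-1}.$$
By Lemma~\ref{lemm-max}, we have $\Delta=p\varepsilon-XY_{1}$ with $\varepsilon\in\mathbb{Z}_{p}[h_{1},\dots,h_{n-1},\chi_{0}^{\pm1}]$. When all the $h_{k}$ vanish, the roots of $\chi$ are units and $\Delta/p$ is a unit. So $\varepsilon$ is a unit in $\cR$. With $Y=Y_{1}/\varepsilon$ we get $\Delta=-\varepsilon(XY-p)$.

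It remains to see that $C=c_{A}$, $X$ and $Y$ are part of a system of coordinates of $\cR$ over $\OO$. On the tangent space of $\cR/\mm\cR$ their differentials are $dt$, $dx$ and $dy$, up to non-zero scalars. In characteristic $p$, the functions $x$ and $y$ are the traces of $zA$ and $zA^{-1}$ at $u=0$. So they are invariant under change of basis. For $A=FP_{t}^{-1}$ they equal $F_{nn}$ and $(F^{-1})_{11}$. It thus suffices to check that these two functions on $\GL_{n}$ have independent differentials at $\overline{F}_{0}$. The differentials are $dF_{nn}$ and a non-zero multiple of $dF_{\varsigma(1),\varsigma^{-1}(1)}$. They are independent, because $\varsigma(1)\neq\varsigma^{-1}(1)$ for $n\geq3$.

So $\cR/(c_{A}\Delta)$ has the form stated in the theorem. In particular, it is reduced and flat. By Lemma~\ref{lemm-points} it has the same $\QPB$-points as $R$, and hence it equals $R$. The assertions on components and multiplicities follow from the equation $C(XY-p)=0$.
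\end{proof}

\begin{thebibliography}{LLHLM}

\bibitem[BLHL]{BLHL} R. Bartlett, B. V. Le Hung and B. Levin, \emph{Resolutions of spaces of crystalline representations and modularity}, with an appendix by A. Dotto, arXiv:2604.17466.

\bibitem[BLL]{BLL} J. Bergdall, B. Levin and T. Liu, \emph{Reductions of $2$-dimensional semi-stable representations with large $\mathcal{L}$-invariant}, arXiv:2006.16294.

\bibitem[BV]{BV} S. Bhattacharya and A. Venugopal, \emph{Behaviour of certain crystalline representations modulo $2$}, arXiv:2605.03424.

\bibitem[BM]{BM} C. Breuil and A. M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de $\mathrm{GL}_{2}(\mathbb{Z}_{p})$ et de $\mathrm{Gal}(\QPB/\QP)$ en $\ell=p$}, Duke Math. J. \textbf{115} (2002).

\bibitem[CL]{CL} X. Caruso and D. Lubicz, \emph{Semi-simplified modulo $p$ of semi-stable representations: an algorithmic approach}, arXiv:1309.4194.

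\bibitem[CG]{CG} A. Chitrao and E. Ghate, \emph{Reductions of semi-stable representations using the Iwahori mod $p$ local Langlands correspondence}, arXiv:2311.03740.

\bibitem[Fon]{Fon} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990.

\bibitem[GL]{GL} A. Genestier and V. Lafforgue, \emph{Structures de Hodge--Pink pour les $\varphi/\mathfrak{S}$-modules de Breuil et Kisin}, Compos. Math. \textbf{148} (2012).

\bibitem[GP]{GP} L. Guerberoff and C. Park, \emph{Semistable deformation rings in even Hodge--Tate weights}, Pacific J. Math. \textbf{298} (2019).

\bibitem[Kis06]{Kis06} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic Geometry and Number Theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

\bibitem[Kis08]{Kis08} M. Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

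\bibitem[LLHLM]{LLHLM} D. Le, B. V. Le Hung, B. Levin and S. Morra, \emph{Potentially crystalline deformation rings and Serre weight conjectures: shapes and shadows}, Invent. Math. \textbf{212} (2018); arXiv:1512.06380.

\bibitem[Liu]{Liu} T. Liu, \emph{Reductions of certain $3$-dimensional crystalline representations}, arXiv:2107.11009.

\bibitem[Park]{Park} C. Park, \emph{Reduction modulo $p$ of certain semi-stable representations}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5425--5466; arXiv:1404.2362. Numbering refers to the 2014 arXiv version.

\end{thebibliography}

\end{document}
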